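# Pfaffian presentations of twisted knot modules, Mazur's two problems, and the Silver–Williams conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the twisted knot module of any deformation of an absolutely irreducible SL₂-representation of any knot group is presented by an alternating matrix, up to one explicit boundary factor. Its L-function is therefore a square, or $x-2$ times a square, where $x$ is the trace of the meridian. For every two-bridge knot, the module of the universal deformation is unconditionally torsion, with vanishing μ-invariant. We realize every order of vanishing allowed by these results, and we prove a conjecture of Silver and Williams.

## 1. Introduction

Let $K\subset S^3$ be a knot with exterior $E$, group $G$, meridian $\mu$ and longitude $\lambda$. For $\rho:G\to \mathrm{SL}_2(A)$, put $V=A^2$ and $H_i(\rho)=H_i(E;V)=H_i(G;V)$. Write $\Delta_K(\rho;t)$ for Wada's twisted Alexander invariant, and $\doteq$ for equality up to a unit. A finitely generated module is *torsion* if a non-zero-divisor kills it.

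Let $k$ be a perfect field of characteristic $\ne2$, and let $\mathcal O$ be a complete discrete valuation ring with uniformizer $\varpi$ and residue field $k$. An absolutely irreducible $\bar\rho:G\to\mathrm{SL}_2(k)$ has a universal deformation $\boldsymbol\rho:G\to \mathrm{SL}_2(\mathbf R)$ over a complete Noetherian local $\mathcal O$-algebra. Kitayama, Morishita, Tange and Terashima [KMTT] define the *L-function* as the order of $H_1(\boldsymbol\rho)$. They pose two problems, following Mazur [Ma]:

1. Is $H_1(\boldsymbol\rho)$ a torsion $\mathbf R$-module?
2. What are the orders of the zeros of the L-function?

### Previous results

The main theorem of [KMTT], Theorem 3.2.4, is conditional. It says that $H_1(\boldsymbol\rho)$ is torsion if $\mathbf R$ is a domain and some deformation $\rho$ over a factorial domain satisfies $\Delta_K(\rho;1)\neq0$ and $\det(\rho(g)-1)\ne0$ for some $g$. The strongest related results I know are these.

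* Tange, Tran and Ueki [TTU] solved both problems for twist knots, where all zeros have order two. They observed the same phenomenon for other two-bridge knots and expected a geometric explanation.
* Bénard, Tange, Tran and Ueki [BTTU] proved multiplicity at least two, over $\mathbb C$, for the double twist knots $J(2n,2l)$. They also treated odd-twisted Whitehead links.
* For *closed* oriented 3-manifolds, Abdurrahman and Venkatesh [AV] determined the square class of symplectic Reidemeister torsion over fields and normal domains. In that setting their work gives even orders of vanishing.
* Lifts of the hyperbolic holonomy of a knot are acyclic [MP]. This gives generic acyclicity on the canonical component in characteristic zero. In contrast, torus knots such as the three-bridge knot $T(3,4)$ have entirely non-acyclic components; see [BTTU, §2.7].
* Let $\rho$ be a parabolic representation of a two-bridge knot, defined by an irreducible factor of degree $d$ of the Riley polynomial. Let $D(t)\in\mathbb Z[t^{\pm1}]$ be the product of the $d$ Galois conjugates of $\Delta_K(\rho;t)$. Silver and Williams proved $|D(1)|=2^d$. They conjectured that $|D(-1)|$ is $2^d$ times a square [SW, §6, Conjecture 6.4]. Hirasawa and Murasugi [HM] proved this for representations pulled back from $(2,p)$-torus knots.

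### New results

The first theorem applies to every knot and every deformation ring, including singular and non-reduced ones.

**Theorem A.** *Let $R$ be a complete Noetherian local ring with $2\in R^\times$. Let $\rho:G\to\mathrm{SL}_2(R)$ have absolutely irreducible reduction $\bar\rho$. Put $x=\operatorname{tr}\rho(\mu)$ and*
$$\delta=\begin{cases}x-2&\text{if }\operatorname{tr}\bar\rho(\mu)=\operatorname{tr}\bar\rho(\lambda)=2,\\ 1&\text{otherwise.}\end{cases}$$
*There is an alternating matrix $S$ over $R$, of even size, such that*
$$H_1(\rho)\cong\operatorname{coker}\big(S\cdot\operatorname{diag}(\delta,1,\dots,1)\big).$$
*The initial Fitting ideal of $H_1(\rho)$ is generated by*
$$L(\rho):=\delta\operatorname{Pf}(S)^2\doteq\Delta_K(\rho;1).$$
*The module is torsion if and only if this element is a non-zero-divisor.*

For factorial $\mathbf R$, the element $L(\boldsymbol\rho)$ is the L-function of [KMTT]. Since $\Delta_K(\rho;1)$ commutes with specialization, Theorem A contains their main theorem. It also shows that a zero of odd order can occur only where the whole peripheral subgroup is unipotent.

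For two-bridge knots, we remove all the hypotheses of their theorem and strengthen its conclusion.

**Theorem B.**

1. *For every two-bridge knot, every $\mathcal O$ and every absolutely irreducible $\bar\rho$, there is a non-zero-divisor $P\in\mathbf R$ with*
$$H_1(\boldsymbol\rho)\cong(\mathbf R/P)^{\oplus2},\qquad L(\boldsymbol\rho)\doteq P^2.$$
*Moreover, $H_1(\boldsymbol\rho)$ is free of finite rank over $\mathcal O$. Thus its Iwasawa μ-invariant vanishes.*
2. *Suppose that $G$ is generated by three meridians and that $k$ is algebraically closed. Suppose that $\bar\rho$ lies on an irreducible component of $\operatorname{Hom}(G,\mathrm{SL}_2(k))$ containing an irreducible $\rho_0$ with $\operatorname{tr}\rho_0(\mu)=2$ and $\operatorname{tr}\rho_0(\lambda)=-2$. Then $L(\boldsymbol\rho)\notin\varpi\mathbf R$. In particular, $H_1(\boldsymbol\rho)$ is torsion if $\mathbf R$ is a domain.*

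**Theorem C.** *The Silver–Williams conjecture holds for all two-bridge knots. More precisely, $|D(-1)|=2^dN^2$ with $N$ an odd integer.*

The last theorem shows that these results are sharp.

**Theorem D.**

1. *For each $j\ge1$ there is a two-bridge knot with the following property. For all but finitely many primes $p$, some $\bar\rho$ over $\mathbb F_p$ has $\mathbf R=\mathbb Z_p[[x-\frac52]]$, and $L(\boldsymbol\rho)$ vanishes to order exactly $2j$ at $x=\frac52$.*
2. *For each $f\in\mathbb Z[x]$ there is a hyperbolic knot whose group has an epimorphism to the trefoil group with the following property. Every absolutely irreducible $\bar\rho$ factoring through it has $\mathbf R=\mathcal O[[x-\alpha]]$, for some $\alpha\in\mathcal O$, and $H_1(\boldsymbol\rho)\cong(\mathbf R/f(x))^{\oplus2}$.*
3. *For each $j\ge0$ there are a hyperbolic knot and a $\bar\rho$ with $\mathbf R=\mathcal O[[x-2,y]]$ and $L(\boldsymbol\rho)\doteq(x-2)^{2j+1}$.*

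So Problem 1 has a positive answer for all two-bridge knots. It has a negative answer for hyperbolic knots in general, even when $\mathbf R\cong\mathcal O[[X]]$: take $f=0$. Taking $f=p^j$ gives positive μ-invariants. For Problem 2, the orders of zeros that occur for two-bridge knots are exactly the positive even integers. For hyperbolic knots, every positive integer occurs.

## 2. The torsion element

The determinant form identifies $V$ with its dual, so left and right conventions do not matter. Call $\rho:G\to\mathrm{GL}_2(A)$ *absolutely irreducible* if $\rho(G)$ spans $\mathrm M_2(A)$. By Burnside's theorem and Nakayama's lemma, this can be checked modulo each maximal ideal. It implies $H_0(\rho)=0$.

Fix a Wirtinger or two-bridge presentation with meridional generators $g_1,\dots,g_n$. It gives the Fox complex
$$V^{n-1}\xrightarrow{\partial_2}V^n\xrightarrow{\partial_1}V.$$
Let $\partial_2'$ be $\partial_2$ followed by projection to the first $n-1$ summands.

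**Lemma 2.1.** *If $\rho$ is absolutely irreducible, then $H_1(\rho)$ has a square presentation matrix compatible with base change. Its determinant $\tau(\rho)$ satisfies*
$$\det\partial_2'=\tau(\rho)\det(\rho(g_n)-1).\tag{1}$$

*Proof.* Choose a section $s$ of $\partial_1$. The map $(\partial_2,s):V^{n-1}\oplus V\to V^n$ has cokernel $H_1(\rho)$. Replacing $s$ by $s'$ composes it with $1+(s'-s)\partial_1$, which has determinant $1$. So $\tau(\rho)=\det(\partial_2,s)$ is well defined and commutes with base change.

The endomorphism of $V^n$ that replaces the last coordinate by $\partial_1$ has determinant $\det(\rho(g_n)-1)$. Its composite with $(\partial_2,s)$ is block triangular, with diagonal blocks $\partial_2'$ and $1$. This proves (1). ∎

Apply (1) to the twist of $\rho$ by $\mu\mapsto t$. It shows that $\tau(\rho\otimes t)=\Delta_K(\rho;t)$, so $\tau(\rho)=\Delta_K(\rho;1)$.

The determinant of a square presentation matrix generates the Fitting ideal and kills the module. It also divides a power of every element of the annihilator. Hence $H_1(\rho)$ is torsion exactly when $\tau(\rho)$ is a non-zero-divisor. To prove Theorem A, it remains to construct $S$.

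## 3. Proof of Theorem A

In this section $\mathfrak m$ is the maximal ideal of $R$, $k=R/\mathfrak m$, and $\bar x$ is the residue of $x$.

We remove a braid axis to make $E$ fibered, and apply a Cayley transform to the monodromy. The orthogonality of monodromy with symplectic coefficients is also the starting point of [AV]. Here the invariant form can be degenerate, and this produces $\delta$.

The matrix $\bar\rho(\mu)$ is not scalar, because $\mu$ normally generates $G$.

### Step 1. Choice of a braid

A presentation of $K$ as a closed $n$-braid gives meridional generators $g_1,\dots,g_n$. Their product $\gamma=g_1\cdots g_n$ represents the axis. We can arrange that
$$\operatorname{tr}\bar\rho(\gamma)\neq2,\qquad\text{and}\qquad n\ne0\text{ in }k\ \text{ if }\bar x=2.\tag{2}$$

Conjugating the braid changes the tuple $(g_i)$ by Hurwitz moves $(g,h)\mapsto(h,h^{-1}gh)$ and their inverses. A Markov stabilization repeats the last entry. We can therefore repeat any entry: move it to the end, stabilize, and move both copies back. So for any positive integers $e_i$ there is a braid with $\sum e_i$ strands and axis $g_1^{e_1}\cdots g_n^{e_n}$.

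Suppose $\bar x\neq2$. The traces $t_j=\operatorname{tr}\bar\rho(\gamma g_n^j)$ satisfy $t_0+t_2=\bar xt_1$, so they do not all equal $2$.

Suppose $\bar x=2$. Write $\bar\rho(g_i)=1+\nu_i$, where $\nu_i\ne0$ and $\nu_i^2=0$. By irreducibility, some $\nu_i$ and $\nu_j$ have different kernels, and then $\operatorname{tr}(\nu_i\nu_j)\ne0$. Hence
$$\Big(\sum e_i\Big)\Big(\operatorname{tr}\prod(1+e_i\nu_i)-2\Big)$$
is a nonzero polynomial over $k$, of degree at most two in each $e_i$. Since $1,2,3$ are distinct in $k$, it is nonzero at some point of $\{1,2,3\}^n$. This proves (2).

### Step 2. The monodromy

Remove a tubular neighbourhood of the axis from $E$. By (2), $\rho(\gamma)-1$ is invertible. So this solid torus and its boundary are acyclic, and the removal does not change homology.

What remains fibers over the circle. The fiber $\Sigma$ is a disc with $n$ holes. Since $\pi_1\Sigma\to G$ is onto, $H_0(\Sigma;V)=0$, and
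$$H:=H_1(\Sigma;V)=\ker(V^n\to V)$$
is free of rank $2n-2$. Let $B$ be the monodromy on $H$. The Wang sequence gives
$$H_1(\rho)\cong\operatorname{coker}(B-1).\tag{3}$$

On the complex $V^n\to V$, the monodromy acts by the Fox Jacobian of the braid automorphism and by the identity. By the chain rule, this Jacobian is a product of Jacobians of Artin generators and their inverses. The only nontrivial block for an Artin generator has the form $\left(\begin{smallmatrix}*&g\\1&0\end{smallmatrix}\right)$ with $g\in\mathrm{SL}_2(R)$. Thus $\det B=1$.

By Poincaré–Lefschetz duality, $H_*(\Sigma,\partial\Sigma;V)$ is concentrated in degree one. There it is the dual $H^*$, with the contragredient monodromy. We obtain a monodromy-equivariant exact sequence
$$H\xrightarrow{\ Q\ }H^*\longrightarrow H_0(\partial\Sigma;V)\longrightarrow0.\tag{4}$$
Here $Q$ is the intersection form. It is $B$-invariant. It is *symmetric*, because the intersection of curves and the form on $V$ are both skew.

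### Step 3. Reciprocity

We claim that in $R[t]$,
$$\chi(t):=\det(t-B)=\det(t-B^{-1}).\tag{5}$$

To an endomorphism of a finite free complex, attach the alternating product of its characteristic polynomials on the chain modules. This is a quotient of monic polynomials, and it is multiplicative in short exact sequences. If the homology is free, so are the cycles and boundaries, and the product can be computed on homology.

Give each circle of $\partial\Sigma$ one vertex and one edge. Choose a cellular representative of the monodromy that permutes these cells. It acts by the same matrix on $C_0(\partial\Sigma;V)$ and $C_1(\partial\Sigma;V)$. So the product for $\partial\Sigma$ is $1$, and the products for $\Sigma$ and $(\Sigma,\partial\Sigma)$ agree. This proves (5).

Since $\det B=1$, we get $\chi(t)=t^{2n-2}\chi(t^{-1})$. Thus $t^{1-n}\chi(t)$ is a polynomial in $t+t^{-1}$. As $t+t^{-1}-2=t^{-1}(t-1)^2$, the multiplicity $r$ of $1$ as a root of $\chi$ modulo $\mathfrak m$ is even.

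### Step 4. Localization at the eigenvalue 1

View (4) as a sequence of $R[t^{\pm1}]$-modules, with $t$ acting by the monodromy. Localize at $(\mathfrak m,t-1)$.

By Hensel's lemma, the localization $H^\circ$ of $H$ is a direct summand, free of rank $r$. The map $B-1$ is invertible on the complementary summand, so (3) remains true on $H^\circ$. The ideal $(\mathfrak m,t-1)$ is stable under $t\mapsto t^{-1}$, so the localization of $H^*$ is $(H^\circ)^*$. By uniqueness of Hensel factorizations, (5) also remains true on $H^\circ$. From now on, $B$ and $Q$ denote the restrictions to $H^\circ$.

We claim that
$$\operatorname{coker}Q\cong R/\delta.\tag{6}$$
The outer boundary circle contributes nothing to $H_0(\partial\Sigma;V)$, by (2). Since $\bar\rho(\mu)$ is not scalar, $\rho(\mu)$ has a cyclic vector. Hence $V\cong R[\mu]/(\mu^2-x\mu+1)$, and each inner circle contributes
$$V/(\mu-1)V\cong R/(x-2).$$
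This proves (6) if $\bar x\ne2$.

Suppose $\bar x=2$. Modulo $x-2$, the matrix $\rho(\lambda)$ commutes with the cyclic matrix $\rho(\mu)$, so it has the form $\ell+\ell'(\rho(\mu)-1)$. Its determinant is $\ell^2=1$. Thus $\ell=\pm1$ and $\operatorname{tr}\bar\rho(\lambda)=2\ell$.

The monodromy permutes the inner circles cyclically. Its $n$-th power is transport along $\lambda^{\pm1}$ times a power of $\mu$. Therefore
$$H_0(\partial\Sigma;V)\cong R[t]/(x-2,\ t^n-\ell).$$
If $\ell=-1$, the localization is zero. If $\ell=1$, it is $R/(x-2)$, because $n$ is a unit by (2). This proves (6).

### Step 5. The Cayley transform

The map $B+1$ is invertible on $H^\circ$. Put $C=(B-1)(B+1)^{-1}$, so that $H_1(\rho)\cong\operatorname{coker}C$. We have
$$(B+1)^{\mathsf T}(QC+C^{\mathsf T}Q)(B+1)=2(B^{\mathsf T}QB-Q)=0.$$
So $QC$ is alternating, of even size $r$. If $\delta=1$, then $Q$ is invertible by (6), and we take $S=QC$.

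Now suppose $\delta=x-2$. By (6), $Q$ has corank one modulo $\mathfrak m$. Split off a unimodular orthogonal summand of rank $r-1$. The remaining diagonal entry generates $(\delta)$, again by (6). After scaling $Q$ by a unit, we may assume $Q=\operatorname{diag}(\delta,Q')$, with $Q'$ symmetric and invertible. Write
$$C=\begin{pmatrix}c&v^{\mathsf T}\\ v'&C'\end{pmatrix}.$$
Since $QC$ is alternating, $Q'v'=-\delta v$ and $S':=Q'C'$ is alternating. The product of a symmetric and an alternating matrix has trace zero. So $\operatorname{tr}C'=0$ and $c=\operatorname{tr}C$.

The trace of $C=1-2(B+1)^{-1}$ is determined by the characteristic polynomial of $B$. Replacing $B$ by $B^{-1}$ preserves that polynomial, by (5), and replaces $C$ by $-C$. Hence $c=0$. It follows that
$$\operatorname{diag}(1,Q')\,C=\begin{pmatrix}0&v^{\mathsf T}\\-v&S'\end{pmatrix}\operatorname{diag}(\delta,1,\dots,1).$$
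This proves Theorem A. ∎

**Remark 3.1.** Suppose $\delta=1$. A unit entry of $S$ lets us split off an invertible alternating $2\times2$ block. We may therefore assume $S\equiv0 \pmod{\mathfrak m}$. The size of $S$ is then $\dim_kH_1(\bar\rho)$, so this dimension is even.

## 4. Proofs of Theorems B and C

### 4.1. Riley's polynomial

We recall some facts due to Riley [R1, R2], in a form valid over any ring. A two-bridge knot has group $\langle a,b\mid wa=bw\rangle$, where
$$w=a^{e_1}b^{e_2}\cdots a^{e_{2q-1}}b^{e_{2q}},\qquad e_i=e_{2q+1-i}=\pm1 .$$
The longitude commuting with $a$ is $\tilde ww$ times a power of $a$, where $\tilde w$ is $w$ read backwards. Consider
$$a=\begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix},\qquad b=\begin{pmatrix}m&0\\u&m^{-1}\end{pmatrix}.\tag{7}$$
Then $x=m+m^{-1}$ and $u=2-\operatorname{tr}(ab^{-1})$. Every irreducible representation over an algebraically closed field is conjugate to one of this form.

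Treat $m$ and $u$ as indeterminates. Transposition followed by conjugation by $\operatorname{diag}(1,u)$ is an anti-automorphism exchanging $a$ and $b$. It fixes $w$, so $w_{21}=uw_{12}$. Multiplying out gives
$$wa-bw=\Phi\cdot(a-b),\qquad\Phi=w_{11}+(m^{-1}-m)w_{12}.\tag{8}$$
The leading term of $\Phi$ in $u$ is $\pm u^q$.

By Cayley–Hamilton, a word in two $\mathrm{SL}_2$-matrices of equal trace is a universal $\mathbb Z[x,u]$-linear combination of $1,a,b,ab$. For the generic pair (7), these four matrices are linearly independent. Hence $\Phi\in\mathbb Z[x,u]$, and $wa-bw=\Phi(x,u)(a-b)$ holds for every pair of equal trace over any commutative ring.

Now suppose $m=1$ and $\Phi(2,u)=w_{11}=0$ in a ring $\Lambda$. Then $-uw_{12}^2=\det w=1$. So $u$ is a unit, and (7) defines an absolutely irreducible representation $\rho_u$. Exchanging the diagonal entries is an anti-automorphism fixing $a$ and $b$, so it sends $w$ to $\tilde w$. It follows that
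$$\rho_u(\lambda)=\begin{pmatrix}-1&*\\0&-1\end{pmatrix}.\tag{9}$$

The next lemma is a module version of the formula $|D(1)|=2^d$ of [SW].

**Lemma 4.1.** *We have $H_1(\rho_u)\cong\Lambda/2$. Hence $\tau(\rho_u)$ generates the ideal $(2)$.*

*Proof.* A bridge sphere cuts $E$ into genus two handlebodies $X_\pm$, meeting in a four-holed sphere $X_0$. Put $Y_i=X_i\cap\partial E$. Then $Y_0$ consists of four meridians, and each $Y_\pm$ of two meridional annuli.

Each $X_i$ has the homotopy type of a graph, and its fundamental group maps onto $G$. So $H_0(X_i;V)=0$, and $H_1(X_i;V)$ is projective. Its rank is $4$ for $i=0$ and $2$ for $i=\pm$. The module $H_1(Y_i;V)$ is free of the same rank, because $\ker(\rho_u(\mu)-1)$ is free of rank one. All these modules commute with base change.

Over each residue field of $\Lambda$, we have $H_2(X_i,Y_i;V)=0$. For $i=0$, this group is $H^0(X_0;V)$. For $i=\pm$, the space $X_i$ is obtained from $Y_i$, up to homotopy, by attaching a 1-cell. Thus $H_1(Y_i;V)\to H_1(X_i;V)$ is injective over every residue field. It is therefore an isomorphism.

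Mayer–Vietoris now identifies $H_1(\rho_u)$ with the cokernel of
$$H_1(Y_0;V)\to H_1(Y_+;V)\oplus H_1(Y_-;V).$$
In this cokernel, four copies of $\ker(\rho_u(\mu)-1)$ are identified in turn by transport around $K$. So it is the module of $\lambda$-coinvariants of that kernel. By (9), this is $\Lambda/2$. ∎

**Lemma 4.2.** *Let $\rho$ be an absolutely irreducible representation of a two-bridge knot group over a field of characteristic $\neq2$. If $x$ is transcendental over the prime field $\mathbb F$, then $\tau(\rho)\ne0$.*

*Proof.* Extend the field and put $\rho$ in the form (7). The domain $A=\mathbb F[m^{\pm1},u]$ is integral over the Laurent polynomial ring $\mathbb F[m^{\pm1}]$, because $\pm\Phi$ is monic in $u$. So $A$ has a prime $\mathfrak p$ above $(m-1)$. The representation is defined over $A_{\mathfrak p}$, and its reduction is of the form $\rho_u$. By Lemma 4.1, $\tau(\rho)$ is a unit of $A_{\mathfrak p}$. ∎

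### 4.2. Proof of Theorem B(1)

First restrict $\bar\rho$ to the free group $F_2$ on $a,b$. Its deformation ring is a power series ring over $\mathcal O$ in $\dim H^1(F_2;\mathfrak{sl}_2)=3$ variables. This ring is topologically generated by traces [KMTT, Theorems 1.1.1 and 1.2.2]. All traces are integer polynomials in those of $a$, $b$ and $ab^{-1}$. These three traces, shifted by constants, are therefore coordinates.

The relation $wa=bw$ forces $\operatorname{tr}a=\operatorname{tr}b$. Given this equality, (8) shows that the relation is equivalent to $\Phi=0$, since $\bar\rho(a)\neq\bar\rho(b)$. Hence, for suitable $\alpha,\beta\in\mathcal O$,
$$\mathbf R=\mathcal O[[x-\alpha,u-\beta]]/(\Phi).\tag{10}$$
By Weierstrass preparation, $\mathbf R$ is finite and free over $\mathcal O[[x-\alpha]]$.

By (9), $\delta=1$. Also $\dim H_1(\bar\rho)\le2$, since $G$ has two generators. Remark 3.1 gives $H_1(\boldsymbol\rho)\cong(\mathbf R/P)^{\oplus2}$ for some $P$, and $P^2\doteq\tau(\boldsymbol\rho)$. We may assume that $P$ is not a unit.

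Let $\mathfrak q$ be an associated prime of $\mathbf R/\varpi$. By freeness, it meets $k[[x-\bar\alpha]]$ in zero. So $x$ is transcendental over the prime field in the residue field at $\mathfrak q$. Lemma 4.2 gives $P\notin\mathfrak q$.

Thus $(\varpi,P)$ is a regular sequence in the two-dimensional Noetherian local ring $\mathbf R$. So is $(P,\varpi)$. Hence $P$ is a non-zero-divisor, $\mathbf R/P$ has no $\varpi$-torsion, and $\mathbf R/(P,\varpi)$ has finite length. By completeness, $\mathbf R/P$ is finite and free over $\mathcal O$. ∎

### 4.3. Proof of Theorem B(2)

Since $\rho_0(\lambda)-1$ is invertible, every cocycle $z:G\to V_{\rho_0}$ restricts to a coboundary on each peripheral subgroup. So $z(g)$ lies in the line $(\rho_0(g)-1)V$ for every meridian $g$. The cocycles therefore form a space of dimension at most $3$. The coboundaries have dimension $2$. Hence $\dim H_1(\rho_0)=\dim H^1(G;V_{\rho_0})\le1$.

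This dimension is even by Remark 3.1. So it is zero, and $\tau(\rho_0)\ne0$.

By Lemma 2.1, $\tau$ is then a nonzero regular function on the set of irreducible representations in the given component. It is therefore nonzero in the completed local ring of that component at $\bar\rho$. This ring is killed by $\varpi$ and carries a deformation of $\bar\rho$. By universality, $\tau(\boldsymbol\rho)\notin\varpi\mathbf R$. ∎

### 4.4. Proof of Theorem C

Let $u_0$ be a root of $\Phi(2,u)$ of degree $d$, and let $\mathfrak o$ be the ring of integers of $\mathbb Q(u_0)$. Let $\rho=\rho_{u_0}$ over $\mathfrak o$, and let $\rho^-$ be its twist by $\mu\mapsto-1$. Then $D(-1)$ is, up to sign, the norm of $\tau(\rho^-)$.

We first show that
$$\tau(\rho^-)\equiv\tau(\rho)\pmod{4\mathfrak o}.\tag{11}$$
The determinant of an integer combination of $\mathrm{SL}_2$-matrices is an integer polynomial in traces. So $\det\partial_2'$ is given by a polynomial $Z\in\mathbb Z[x,u]$. Formula (1) over $\mathbb Z[u]/\Phi(2,u)$ shows that $Z\in(x-2,\Phi)$. Write $Z\equiv(2-x)Z_1\pmod\Phi$, with $Z_1\in\mathbb Z[x,u]$.

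By (1), $\tau=Z_1(x,u)$ at every irreducible complex representation with $x\ne2$. The roots of $\Phi(x,\cdot)$ vary continuously with $x$, so this also holds at $\rho$. The representations $\rho$ and $\rho^-$ have coordinates $(2,u_0)$ and $(-2,u_0)$. This proves (11).

By Lemma 4.1, $\tau(\rho)/2$ is a unit. So $\tau(\rho^-)/2$ is an element of $\mathfrak o$ prime to $2$, and in particular it is nonzero.

At an odd prime $\mathfrak p$, apply Theorem A to $\rho^-$ over the completion $\mathfrak o_{\mathfrak p}$. Since $x=-2$, we have $\delta=1$. So $\tau(\rho^-)$ has even valuation at $\mathfrak p$. Therefore
$$\tau(\rho^-)\,\mathfrak o=2\mathfrak a^2$$
for an ideal $\mathfrak a$ prime to $2$. Taking norms proves the theorem. ∎

## 5. Proof of Theorem D

On $\mathbb Z[G]$, a bar denotes the involution $g\mapsto g^{-1}$.

**Lemma 5.1.** *Let $\pi:G'\to G$ be an epimorphism of knot groups whose kernel $N$ satisfies $N^{\rm ab}\cong\mathbb Z[G]/\mathbb Z[G]\theta$. Suppose that $\operatorname{Ad}\bar\rho(\theta)$ is invertible on $\mathfrak{sl}_2(k)$. Then $\boldsymbol\rho\circ\pi$, over the same ring $\mathbf R$, is the universal deformation of $\bar\rho\circ\pi$.*

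*If also $H_2(\boldsymbol\rho)=0$ and $\boldsymbol\rho(\theta)$ is a scalar $P$, there is an exact sequence*
$$0\to(\mathbf R/P)^{\oplus2}\to H_1(\boldsymbol\rho\circ\pi)\to H_1(\boldsymbol\rho)\to0 .$$

*Proof.* Let $\rho'$ be a deformation of $\bar\rho\circ\pi$ over $(A,\mathfrak m)$. Suppose it is trivial on $N$ modulo $\mathfrak m^i$, as it is for $i=1$. Modulo $\mathfrak m^{i+1}$ it defines a $G$-map
$$N^{\rm ab}\to\mathfrak{sl}_2(k)\otimes\mathfrak m^i/\mathfrak m^{i+1}.$$
The image of the generator is killed by $\theta$, so this map is zero. By induction, $\rho'$ factors through $G$. This proves the first assertion. The second is the five-term homology sequence of $N\to G'\to G$. ∎

We apply this to the trefoil group $G_0=\langle a,b\mid aba=bab\rangle$. Here $\Phi=u+x^2-3$, so (10) gives $\mathbf R=\mathcal O[[x-\alpha]]$. Also $\operatorname{tr}(ab)=1$ and $\operatorname{tr}(aba)=0$. The central element $z=(ab)^3$ acts on $V$ as $-1$, and it acts trivially on homology. Hence $H_*(G_0;V)=0$.

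### 5.1. Hyperbolic knots

**Lemma 5.2.** *Let $G$ be a knot group, and let $\theta\in\mathbb Z[G]$ satisfy $\bar\theta=\theta$ and have augmentation $1$. Then there are a hyperbolic knot group $G'$ and a meridian-preserving epimorphism $G'\to G$ whose kernel has abelianization $\mathbb Z[G]/\mathbb Z[G]\theta$.*

*Proof.* We use Levine's surgery construction [Le], in the universal cover. Since $G$ is torsion-free, we can write
$$\theta=1+\sum_{i=1}^s\varepsilon_i(g_i+g_i^{-1}-2),\qquad \varepsilon_i=\pm1,\quad g_i\neq1.$$

Take a standard handlebody of genus $s$ in $S^3$. Put an untwisted Whitehead curve in each handle. Choose the $i$-th clasp so that adjacent lifts in the universal cover of that handle have linking number $\varepsilon_i$. Let $J$ be the connected sum of these curves. It is unknotted in $S^3$, and it bounds an immersed disc with $s$ clasps in the handlebody.

Isotope the handlebody in $S^3$ so that it lies in $E$ and its $i$-th core represents $g_i$. This is possible because pushing a handle across $K$ multiplies its class by any chosen conjugate of $\mu^{\pm1}$.

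Now $+1$-surgery on $J$ gives $S^3$ again and turns $K$ into a knot $K_1$. Both the meridian of $J$ and its framed parallel $J'$ are null-homotopic in $E$. So the group of $K_1$ maps onto $G$.

The universal cover $\tilde E$ is contractible. Hence $H_1(\tilde E\setminus\bigcup_g g\tilde J)$ is the free $\mathbb Z[G]$-module on the meridian of a lift $\tilde J$. In it, $\tilde J'$ has coefficient $\sum_g\operatorname{lk}(\tilde J',g\tilde J)\,g$. Counting intersections with the lifted disc shows that this sum agrees with $\theta$ at every $g\ne1$. Its augmentation is $\operatorname{lk}(J',J)=1$, so it equals $\theta$. The $G$-cover of the exterior of $K_1$ therefore has first homology $\mathbb Z[G]/\mathbb Z[G]\theta$.

Finally we use Kawauchi's theorem [K1, K2]: every knot in $S^3$ has a hyperbolic almost identical imitation in $S^3$, and the imitation map induces a meridian-preserving epimorphism of knot groups with perfect kernel. Composing with this epimorphism for $K_1$ does not change the abelianized kernel. ∎

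**Proof of D(2).** In $\mathbb Z[G_0]$, put
$$\theta_f=ab+(ab)^{-1}-1+(2-z-z^{-1})\,f(a+a^{-1}).$$
This element is self-conjugate and has augmentation $1$. Also $\boldsymbol\rho(\theta_f)=4f(x)$.

In the adjoint representation, $z$ acts trivially and $(ab)^3=1$. So every eigenvalue of $\operatorname{Ad}\bar\rho(\theta_f)$ is $1$ or $-2$. Apply Lemmas 5.2 and 5.1. ∎

**Proof of D(3).** Start with a connected sum of two trefoils, with group $G=G_0*_{\langle a\rangle}G_0$. Define $\bar\rho$ on both factors by (7), with $m=1$ and $u=-1$. Let $\rho_x$ be the universal deformation on $G_0$.

A deformation of $\bar\rho$ is strictly equivalent to a pair $(\rho_x,g\rho_xg^{-1})$, where $g\equiv1$ commutes with $\rho_x(a)$. Since $\rho_x(a)$ is cyclic, $g$ is a scalar multiple of $1+y\rho_x(a)$, with $y$ in the maximal ideal. The parameter $y$ is unique, since only scalars commute with $\rho_x$. Thus $\mathbf R=\mathcal O[[x-2,y]]$.

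Both factors are acyclic, so Mayer–Vietoris gives $H_i(G;V)\cong H_{i-1}(\langle a\rangle;V)$. Hence $H_2=0$ and $H_1\cong\mathbf R/(x-2)$.

Apply Lemmas 5.2 and 5.1 to $\theta_f$ in the first factor, with $f=(x-2)^j$. Orders of torsion modules over the factorial ring $\mathbf R$ multiply in exact sequences. So the new knot has $L\doteq(x-2)^{2j+1}$. ∎

### 5.2. Two-bridge knots

Let $\Gamma\subset\mathrm{SL}_2(\mathbb Z[s])$ be generated by
$$U=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad W=\begin{pmatrix}1&-s\\0&1\end{pmatrix}.$$

**Lemma 5.3.** *For each $j\ge1$, the upper left entry of some element of $\Gamma$ vanishes to order exactly $j$ at $s=\frac12$.*

*Proof.* Put $\Lambda=\mathbb Z[\frac12]$ and $\epsilon=2s-1$. We show that $\Gamma$ maps onto $\mathrm{SL}_2(\Lambda[\epsilon]/\epsilon^i)$ for every $i$. It then suffices to lift $\left(\begin{smallmatrix}\epsilon^j&-1\\1&0\end{smallmatrix}\right)$ modulo $\epsilon^{j+1}$.

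Modulo $\epsilon$, the matrices $U$ and $W^2$ generate $\mathrm{SL}_2(\mathbb Z)$, and $WU^2W=\left(\begin{smallmatrix}0&-1/2\\2&0\end{smallmatrix}\right)$. So the image contains $\operatorname{diag}(2,\frac12)$, and hence all elementary matrices. These generate $\mathrm{SL}_2(\Lambda)$, since $\Lambda$ is Euclidean.

For $i\ge1$, let $\mathfrak g_i$ be the additive group of $X\in\mathfrak{sl}_2(\Lambda)$ such that $1+\epsilon^iX$ lies in the image of $\Gamma$ modulo $\epsilon^{i+1}$. It is stable under conjugation by $\mathrm{SL}_2(\Lambda)$. Let $e$ be either of the matrix units $e_{12},e_{21}$. For $t\in\Lambda$,
$$\operatorname{Ad}(1+te)-\operatorname{Ad}(1-te)=2t\operatorname{ad}e.$$
So $\mathfrak g_i$ is stable under $\Lambda\operatorname{ad}e$.

The matrix $Y=UW^2U$ has trace $-2\epsilon$ and reduces to $e_{21}-e_{12}$. By Cayley–Hamilton,
$$Y^4\equiv1+4\epsilon(e_{21}-e_{12})\pmod{\epsilon^2}.$$
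Applying the operators $\Lambda\operatorname{ad}e$ gives $\mathfrak g_1=\mathfrak{sl}_2(\Lambda)$. Commutators give $[\mathfrak g_1,\mathfrak g_i]\subset\mathfrak g_{i+1}$. Since $\mathfrak{sl}_2(\Lambda)$ is perfect, every $\mathfrak g_i$ equals $\mathfrak{sl}_2(\Lambda)$. Surjectivity follows by induction. ∎

**Proof of D(1).** We use the construction of epimorphisms due to Ohtsuki, Riley and Sakuma [ORS].

*The knot.* Write the trefoil exterior as $X_+\cup_{X_0}X_-$, as in Lemma 4.1. Let $d$ and $c$ be the curves in $X_0$ bounding the discs that separate the two arcs in $X_+$ and $X_-$, respectively. The first disc splits $\pi_1X_+$ as $\langle a\rangle*\langle b\rangle$. The curve $c$ represents the relator $abab^{-1}a^{-1}b^{-1}$.

Reglue the two tangles by a word $\psi$ in the Dehn twists about $d$ and $c$. The result is a two-bridge knot with group
$$G'=\pi_1X_0/\langle\!\langle d,\psi(c)\rangle\!\rangle.$$
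Both $c$ and $d$ lift to closed curves in the $G_0$-cover $\tilde X_0$. Each twist lifts to the simultaneous twist about all lifts of its curve. In particular, $\psi(c)$ lifts to a closed curve, so $G'$ maps onto $G_0$. The kernel $N$ satisfies
$$N^{\rm ab}=H_1(\tilde X_0)/\big(\mathbb Z[G_0]\tilde d+\mathbb Z[G_0]\tilde\psi(\tilde c)\big).$$
The quotient by $\tilde d$ alone is the relation module $H_1(\tilde X_+)$. It is free on $\tilde c$, because the presentation is aspherical.

*The kernel.* Let $\langle\xi,\eta\rangle=\sum_g(\xi\cdot g\eta)g$ be the skew-Hermitian intersection form on $H_1(\tilde X_0)$. Put $\iota=\langle\tilde c,\tilde d\rangle$ and $\sigma=\iota\bar\iota$. The lifted twists act by
$$\xi\mapsto\xi+\langle\xi,\tilde d\rangle\tilde d,\qquad \xi\mapsto\xi+\langle\xi,\tilde c\rangle\tilde c.$$
On $\mathbb Z[\sigma]$-combinations of $\tilde c$ and $\iota\tilde d$, they act by $U$ and $W$ with $s=\sigma$.

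Choose $\psi$ to be the word given by Lemma 5.3, and let $F(s)$ be its upper left entry. Then
$$N^{\rm ab}\cong\mathbb Z[G_0]/\mathbb Z[G_0]F(\sigma).$$
Note that $F(0)=1$, since $W=1$ at $s=0$.

*The element $\sigma$.* The relator crosses the disc bounded by $d$ once between consecutive letters, in alternating directions. So, for suitable lifts and orientations, $\iota$ is the alternating sum of its proper initial subwords:
$$\iota=1-a+ab-aba+ba-b=(1-b+ab)(1-a)=(1-a+ba)(1-b).$$
The matrix $\boldsymbol\rho(\bar\iota)$ is the adjugate of $\boldsymbol\rho(\iota)$. Also
$$\det\boldsymbol\rho(1-b+ab)=3-\operatorname{tr}b+\operatorname{tr}(ab)-\operatorname{tr}a=2(2-x).$$
Hence $\boldsymbol\rho(\sigma)$ is the scalar $2(2-x)^2$.

The two factorizations show that $\operatorname{Ad}\iota$ kills the plane spanned by the trace-free parts of $a$ and $b$. It therefore acts on the quotient line by its trace. Since $\operatorname{tr}\operatorname{Ad}g=(\operatorname{tr}g)^2-1$, that trace is $6-2x^2$. The same holds for $\bar\iota$, which is the same expression in $a^{-1}$ and $b^{-1}$. So $\operatorname{Ad}\sigma$ has eigenvalues $0$, $0$ and $(6-2x^2)^2$.

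*The representation.* Define $\bar\rho$ over $\mathbb F_p$ by (7), with $m=2$ and $u=-\frac{13}4$. Then $\bar x=\frac52$ and $\Phi=0$. Since $\operatorname{tr}[a,b]-2=\bar x^2-3=\frac{13}4$, this representation is absolutely irreducible for $p\ne2,13$.

The eigenvalues of $\operatorname{Ad}\bar\rho(F(\sigma))$ are $1$, $1$ and $F(\frac{169}4)$. The rational number $F(\frac{169}4)$ is congruent to $F(0)=1$ modulo $13$, so it is nonzero. Lemma 5.1 therefore applies for all but finitely many $p$. It gives
$$\mathbf R=\mathbb Z_p[[x-\tfrac52]],\qquad L\doteq F\big(2(2-x)^2\big)^2.$$
At $x=\frac52$, the function $2(2-x)^2$ has value $\frac12$ and nonzero derivative. So $L$ vanishes there to order exactly $2j$. ∎
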